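# A two-point index formula and the Weyl group representation of a spherical variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapon and Shtotland attach two Weyl group representations to a smooth spherical variety, one on Borel–Moore homology and one on the span of the Borel orbits. Their main theorem says that the two are isomorphic. We give a short elementary proof, which yields a canonical isomorphism over $\mathbb Z$. It uses only ordinary cohomology and the curve selection lemma. The main step is a homotopy of 1-forms that concentrates an intersection number at two points of a projective line.

## 1. Introduction

### The statement

Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$, Borel subgroup $B$, flag variety $\mathcal B=G/B$ and Weyl group $W$. Let $X$ be a smooth connected $G$-variety with finitely many $B$-orbits.

**The combinatorial representation.** Let $s$ be a simple reflection and $P_s\supset B$ its minimal parabolic. For $x\in X$, the map
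$$\mathcal O\longmapsto \mathcal O_x=\{pB\in P_s/B: p^{-1}x\in\mathcal O\}$$
matches the $B$-orbits in $P_sx$ with the orbits of the stabilizer $(P_s)_x$ on $P_s/B\cong\mathbb P^1$. Knop's types [Kn] are the four possible orbit decompositions of this line:

- G: a single orbit;
- U: a point and its complement;
- T: two fixed points and their complement;
- N: a two-point orbit and its complement.

The suffix 1 marks a finite orbit and the suffix 2 marks the open one. The numbers $\alpha_{s,\mathcal O}$ of [KS] are as follows.

| type of $(s,\mathcal O)$ | $\mathcal O_x$ | $\alpha_{s,\mathcal O}$ |
|---|---|---|
| G | $\mathbb P^1$ | 2 |
| U1, T1 | one point | 1 |
| U2 | $\mathbb P^1$ minus one point | 1 |
| N1 | two points | 2 |
| T2, N2 | $\mathbb P^1$ minus two points | 0 |

The representation $V_{comb}(X)$ is the space $\mathbb C[B\backslash X]$, on which $s+1$ acts by
$$A_s[\mathcal O]=\alpha_{s,\mathcal O}\sum_{\mathcal O'\subset P_s\mathcal O}[\mathcal O'].$$

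**The geometric representation.** Put
$$St=T^*\mathcal B\times_{\mathfrak g^*}T^*\mathcal B,\qquad \Lambda=T^*X\times_{\mathfrak g^*}T^*\mathcal B.$$
The algebra $H^{BM}_{top}(St;\mathbb C)\cong\mathbb C[W]$ acts by convolution on $V_{geo}(X)=H^{BM}_{top}(\Lambda;\mathbb C)$; see [CG, §§2.7, 3.4].

Let $Z_s$ be the component of $St$ indexed by $s$. It consists of the pairs of covectors on $\mathcal B$ that are pull-backs of one and the same covector on $G/P_s$. It is therefore a $\mathbb P^1\times\mathbb P^1$-bundle over $T^*(G/P_s)$.

The two standard identifications of the algebra with $\mathbb C[W]$ differ by the sign character and send $s$ to $\pm(1+[Z_s])$. The one used in the proof in [KS] is
$$s+1=-[Z_s]. \tag{1}$$
See Remark 1 for this convention.

**Theorem.** *There is a canonical isomorphism*
$$\Phi:H^{BM}_{top}(\Lambda;\mathbb Z)\longrightarrow\mathbb Z[B\backslash X]$$
*such that $\Phi(-[Z_s]*c)=A_s\Phi(c)$ for all classes $c$ and all simple reflections $s$. In particular, $V_{geo}(X)\cong V_{comb}(X)$ as $\mathbb C[W]$-modules.*

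### Previous work

The isomorphism $V_{geo}(X)\cong V_{comb}(X)$ is the main theorem of Kapon and Shtotland [KS, Theorem 1.4], who apply it to a conjecture of [FGT]. I know of two earlier approaches.

1. The argument of [KS] reduces to $X=G/H$, rewrites convolution in terms of Ext groups, and applies the Fourier–Sato transform. It then computes supports and intersection multiplicities type by type. (See also Remark 2.)

2. Ma, Qiu, Yun and Zou [MQYZ] use characteristic cycles of constructible sheaves. They work under a connectedness assumption on stabilizers, and type N is not covered. For symmetric varieties this method goes back to Tanisaki [Ta]. It extends to the general case and is brief once the theory of characteristic cycles is granted. The work then lies in constructing these cycles and in proving their direct and inverse image theorems ([Gi], [KaSc, Chapter IX]).

### What is new

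The contribution of this paper is the proof. It treats every $X$ and all seven types at once, over $\mathbb Z$. It needs no reduction to homogeneous spaces, constructible sheaves, Fourier transform, stratified Morse theory or resolution of singularities. It uses no result of [KS] and no theorem about characteristic cycles.

The map $\Phi$ is classical. Up to sign it sends a conormal cycle to MacPherson's local Euler obstruction [Mac]. We take the local index formula of Dubson and Kashiwara ([Ka]; see [Sch]) as its definition and prove the little we need about it. Radial indices go back to M.-H. Schwartz (see [BSS]), and the argument for Lemma 1 is Milnor's [Mi, §3].

The new step is the direct proof of Lemma 3. Its statement could be deduced from Kashiwara's index theorem [Ka], [Sch, Theorem 0.1]. We prove it by one linear homotopy, controlled by one vector field from $\mathfrak g$. This replaces the general direct image theorem.

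## 2. The index of a form

Put $M=X\times\mathcal B$ and $n=\dim_{\mathbb C}M$. The $G$-orbits on $M$ are the sets
$$\widehat{\mathcal O}=\{(x,gB):g^{-1}x\in\mathcal O\},\qquad \mathcal O\in B\backslash X.$$
We identify $[\mathcal O]$ with the indicator function of $\widehat{\mathcal O}$. Then $\mathbb Z[B\backslash X]$ is the group of $G$-invariant functions $M\to\mathbb Z$.

Changing the sign of covectors on $X$ commutes with convolution. It identifies $\Lambda$ with the closed subvariety
$$\{\xi\in T^*M:\ \xi(a)=0\text{ for all }a\in\mathfrak g\}=\bigcup_S T^*_SM.$$
Here elements of $\mathfrak g$ are viewed as vector fields, and $S$ runs over the $G$-orbits. So the classes $c_S=[\overline{T^*_SM}]$ form a basis of
$$L:=H^{BM}_{2n}(\Lambda;\mathbb Z)=H^{2n}(T^*M,\,T^*M\setminus\Lambda;\mathbb Z).$$
All manifolds carry their complex orientation.

By a *form* on an open set $U\subset M$ we mean a continuous section $\omega:U\to T^*M$, that is, a continuous $(1,0)$-form. Its *singular set* is $K=\omega^{-1}(\Lambda)$. If $K$ is compact and $c\in L$, then $\omega^*c\in H^{2n}(U,U\setminus K)$ can be integrated. We put
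$$\langle c,\omega\rangle=\int_U\omega^*c\in\mathbb Z.$$

We use three facts. The first two are excision and homotopy invariance of cohomology.

**(A)** The number $\langle c,\omega\rangle$ depends only on $\omega$ near $K$. If $K$ is finite, it is the sum of the contributions of the points of $K$.

**(B)** It is constant in a homotopy whose singular sets stay in a fixed compact subset of $U$.

**(C)** Let $\omega_t$, $0\le t\le1$, be a semialgebraic family of forms near a compact semialgebraic set $K\subset M$. Suppose that every neighbourhood of $K$ contains a point outside $K$ that is singular for some $\omega_t$. Then there is a real-analytic arc $(m(\tau),t(\tau))$ with $m(0)\in K$ such that, for small $\tau>0$,
$$m\notin K,\qquad t\in[0,1],\qquad \omega_t(m)\in\Lambda,\qquad \omega_t(\dot m)=0 .$$

*Proof of (C).* There are finitely many orbits and $K\times[0,1]$ is compact. So for some orbit $S$ the semialgebraic set
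$$\{(m,t): m\in S\setminus K,\ \omega_t(m)\in\Lambda\}$$
has a limit point in $K\times[0,1]$. The curve selection lemma says that any point in the closure of a semialgebraic set is the value at $\tau=0$ of a real-analytic arc lying in the set for $\tau>0$ ([Mi, Lemma 3.1], [BCR, Proposition 8.1.13]). Apply it in an affine chart. For $\tau>0$ the velocity $\dot m$ is tangent to $S$, so the conormal vector $\omega_t(m)$ annihilates it. ∎

## 3. The isomorphism

A *radial function* at a point $p$ of a smooth variety is a function $\rho=\sum|u_j|^2$, where the $u_j$ are regular near $p$ and form local analytic coordinates centred at $p$. It gives the semialgebraic form $\partial\rho=\sum\bar u_j\,du_j$. Along an arc $m(\tau)$ we have $2\operatorname{Re}\partial\rho(\dot m)=\dot\rho$.

Along a nonconstant analytic arc starting at $p$ we have $\rho=b\tau^k+\cdots$ with $b>0$ and $k\ge1$. Hence
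$$\dot\rho/\rho\to+\infty\qquad\text{as }\tau\to0^+. \tag{2}$$

**Lemma 1.** *Let $\rho$ be a radial function at $p\in M$. Then $p$ is an isolated singular point of $\partial\rho$. For $c\in L$, the integer*
$$\Phi c(p):=\langle c,\partial\rho\rangle,$$
*computed in a small neighbourhood of $p$, does not depend on $\rho$.*

*Proof.* Let $\rho_0,\rho_1$ be radial at $p$. Put $\omega_t=(1-t)\partial\rho_0+t\,\partial\rho_1$ and $K=\{p\}$. An arc as in (C) would satisfy $(1-t)\dot\rho_0+t\dot\rho_1=0$. This is impossible, because both derivatives are positive by (2). So in some neighbourhood of $p$, the only singular point of any $\omega_t$ is $p$. Now apply (B). ∎

The group $G$ fixes each $c_S$ and carries radial functions to radial functions. So $\Phi c$ is $G$-invariant, and we obtain a homomorphism $\Phi:L\to\mathbb Z[B\backslash X]$.

**Lemma 2.** *The map $\Phi$ is bijective.*

*Proof.* The function $\Phi c_S$ vanishes outside $\overline S$, since $c_S$ is supported over $\overline S$.

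Let $p\in S$ and $k=\dim S$. Choose coordinates at $p$ in which $S=\{u_{k+1}=\dots=u_n=0\}$, and let $\xi_j$ be the dual fibre coordinates. Over a neighbourhood of $p$, the class $c_S$ is the Thom class of
$$\{\xi_1=\dots=\xi_k=u_{k+1}=\dots=u_n=0\},$$
and $\partial\rho$ is the section $\xi=\bar u$. So $\Phi c_S(p)$ is the degree of the map
$$u\mapsto(\bar u_1,\dots,\bar u_k,u_{k+1},\dots,u_n),$$
which is $(-1)^k$. Thus the matrix of $\Phi$ is triangular for the closure order, with diagonal entries $\pm1$. ∎

## 4. The action of a simple reflection

Fix $s$. The projection $\pi:M\to N=X\times G/P_s$ is a $G$-equivariant, Zariski locally trivial $\mathbb P^1$-bundle. Fix $y\in N$ and put $F=\pi^{-1}(y)$. Using an algebraic trivialization, write $\pi^{-1}(V)=V\times F$ for a small neighbourhood $V$ of $y$. Let $\rho=\sum|u_j|^2$ be a radial function at $y$, and put $\tilde\rho=\rho\circ\pi$.

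The orbits of the stabilizer $G_y$ on $F$ are the intersections of $F$ with the $G$-orbits. They are finite in number, so one of them is open. Hence some $a\in\operatorname{Lie}G_y$ restricts to a nonzero holomorphic vector field on $F\cong\mathbb P^1$. This field has at most two zeros. Choose a coordinate $z$ on $F$ such that
$$a\text{ has no zero on }F\setminus\{0,\infty\}. \tag{3}$$

**Lemma 3 (two-point formula).** *For small $V$, the singular set of $\partial\tilde\rho$ on $V\times F$ is $F$, and for all $c\in L$,*
$$\langle c,\partial\tilde\rho\rangle=\Phi c(0)+\Phi c(\infty).$$

*Proof.* Choose a continuous semialgebraic function $h:(0,\infty)\to\mathbb C\setminus\{0\}$ with $h(r)=r$ for $r\le1$ and $h(r)=-1/r$ for $r\ge3$. For example, set $h(2)=i$ and interpolate linearly. The form
$$\eta=h(|z|^2)\,\frac{dz}{z}$$
equals $\partial|z|^2$ near $0$ and $\partial|z|^{-2}$ near $\infty$. So it extends to $F$, and it vanishes only at $0$ and $\infty$. Pull it back to $V\times F$ and put
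$$\omega_t=\partial\tilde\rho+t\eta,\qquad 0\le t\le1.$$

We claim that, for small $V$, all singular points of all $\omega_t$ lie in $F$. If not, (C) with $K=F$ gives an arc. Its projection to $N$ is nonconstant and starts at $y$, so $\rho=\tilde\rho(m(\tau))$ satisfies (2). The equation $\omega_t(\dot m)=0$ gives
$$\dot\rho=-2t\operatorname{Re}\eta(\dot m). \tag{4}$$

*Suppose $m(0)\in\{0,\infty\}$.* Then $2\operatorname{Re}\eta(\dot m)$ is the derivative of $|z|^{2}$ or of $|z|^{-2}$, respectively. This function of $\tau$ is analytic, nonnegative and zero at $\tau=0$. So its derivative is nonnegative for small $\tau>0$. By (4), $\dot\rho\le0$, which contradicts (2).

*Suppose $m(0)\notin\{0,\infty\}$.* Since $\omega_t(m)\in\Lambda$, it annihilates the vector field $a$. That is,
$$t\,\eta(a)=-\sum_j\bar u_j\,a(u_j).$$
The holomorphic functions $a(u_j)$ on $V$ vanish at $y$, because $a\in\operatorname{Lie}G_y$. So the right side is $O(\rho)$. By (3), $\eta(a)\ne0$ at $m(0)$. Hence $t=O(\rho)$. Since $\eta(\dot m)$ is bounded, (4) gives $\dot\rho=O(\rho)$, which again contradicts (2).

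This proves the claim. The form $\omega_0=\partial\tilde\rho$ vanishes on $F$, so its singular set is exactly $F$. By (B),
$$\langle c,\partial\tilde\rho\rangle=\langle c,\omega_1\rangle .$$
On $F\setminus\{0,\infty\}$ we have $\omega_1(a)=\eta(a)\neq0$, so $\omega_1$ is singular only at $0$ and $\infty$. Near these points it equals $\partial(\tilde\rho+|z|^2)$ and $\partial(\tilde\rho+|z|^{-2})$. The two functions in parentheses are radial at $0$ and $\infty$, respectively. So (A) gives the formula. ∎

**Lemma 4.** *For all $p\in F$ and $c\in L$ we have $\Phi([Z_s]*c)(p)=-\langle c,\partial\tilde\rho\rangle$.*

*Proof.* We unwind the definition of convolution. The manifold $Y=T^*X\times Z_s$ has two proper projections $q_1,q_2$ to $T^*M$. Intersecting with the class of a closed submanifold is the same as restricting to it. So $[Z_s]*c=q_{1*}q_2^*c$ in cohomology with supports.

Over $V$ we have $T^*M=T^*V\times T^*F$ and $Y=T^*V\times F\times F$. The projections are $q_j(\xi,f_1,f_2)=\iota(\xi,f_j)$, where
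$$\iota:T^*V\times F\hookrightarrow T^*V\times T^*F$$
is given by the zero section of $T^*F$. Since $\pi$ is equivariant, $\iota^{-1}(\Lambda)=\Lambda'\times F$, where $\Lambda'\subset T^*V$ consists of the covectors that annihilate $\mathfrak g$.

The map $q_{1*}$ integrates out $f_2$ and then applies $\iota_*$. Therefore, over $V$,
$$[Z_s]*c=c'\times\theta,\qquad c'=\int_F\iota^*c\ \in H^{2n-2}(T^*V,\,T^*V\setminus\Lambda'),$$
where $\theta$ is the Thom class of the zero section of $T^*F$.

Let $w$ be an affine coordinate on $F$ centred at $p$. Computing with the radial function $\tilde\rho+|w|^2$, we get
$$\Phi([Z_s]*c)(p)=\int_V(\partial\rho)^*c'\ \cdot\int_{\mathbb C}(\bar w\,dw)^*\theta .$$
The second factor is the degree of $w\mapsto\bar w$, which is $-1$. The first factor equals $\langle c,\partial\tilde\rho\rangle$ by Fubini, because $\iota\circ(\partial\rho\times\mathrm{id}_F)=\partial\tilde\rho$. ∎

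**Proof of the Theorem.** By Lemma 2, $\Phi$ is bijective. So it suffices to check the identity when $\Phi c=[\mathcal O]$. By $G$-invariance, it suffices to check it at points $p=(x,eB)$.

The fibre through such a point is $F=\{x\}\times P_s/B$, and $\widehat{\mathcal O}\cap F=\mathcal O_x$. Lemmas 3 and 4 give
$$\Phi(-[Z_s]*c)(p)=\Phi c(0)+\Phi c(\infty)=\#\big(\mathcal O_x\cap\{0,\infty\}\big). \tag{5}$$
If $x\notin P_s\mathcal O$, then $\mathcal O_x$ is empty and (5) is zero.

Let $x\in P_s\mathcal O$. By (3), every finite $G_y$-orbit in $F$ lies in $\{0,\infty\}$. So (5) equals $k$ if $\mathcal O_x$ consists of $k$ points, and it equals $2-k$ if $\mathcal O_x$ is the complement of $k$ points. In every row of the table this number is $\alpha_{s,\mathcal O}$.

Hence $\Phi(-[Z_s]*c)=A_s[\mathcal O]$. By (1), $\Phi$ commutes with every simple reflection, and therefore with $W$. ∎

The proof did not assume that the operators $A_s-1$ satisfy the Coxeter relations. So it also reproves that $V_{comb}(X)$ is a representation of $W$.

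## 5. Two remarks

**Remark 1 (the sign convention).** Formula (1) is standard, and it can be checked as follows. In [CG, §3.4], $s$ is a limit of graphs lying over $\mathcal B\times_{G/P_s}\mathcal B$. It is therefore an effective cycle $k\cdot1+l[Z_s]$, with $l>0$ because $s$ is not a scalar. Lemmas 3 and 4 for $X=\mathcal B$ give $[Z_s]^2=-2[Z_s]$. So $s^2=1$ forces $k=l=1$.

The proof in [KS] instead transports the $W$-action from the Grothendieck–Springer resolution by Fourier transform. This twists it by the sign character ([Ho], [AHJR]) and gives (1).

The sign is also forced by the statement of [KS]. When $X$ is a point, $V_{comb}$ is trivial and $[Z_s]$ acts by $-2$. With the other convention, $s=1+[Z_s]$, our theorem reads $V_{geo}(X)\cong V_{comb}(X)\otimes\mathrm{sgn}$.

**Remark 2 (comparison with [KS]).** For $X=G/H$, the computation at the end of [KS, §3] asserts that in type U the reflection $s$ exchanges the two corresponding components of $\mathfrak h\times_{\mathfrak g}\tilde{\mathfrak g}$. Here $\tilde{\mathfrak g}$ is the Grothendieck–Springer resolution.

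This intermediate assertion fails for $G=SL_2$ with $H$ a maximal unipotent subgroup. The component attached to the open orbit is $\{0\}\times\mathbb P^1$. It is the only component supported over $0\in\mathfrak h$, so convolution preserves its span. The proof above is independent of that assertion and shows that the main theorem of [KS] holds in full.

## References

- [AHJR] P. Achar, A. Henderson, D. Juteau, S. Riche, *Weyl group actions on the Springer sheaf*, Proc. London Math. Soc. 108 (2014); arXiv:1304.2642.
- [BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- [BSS] J.-P. Brasselet, J. Seade, T. Suwa, *Vector Fields on Singular Varieties*, Lecture Notes in Math. 1987, Springer, 2009.
- [CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
- [FGT] M. Finkelberg, V. Ginzburg, R. Travkin, *Lagrangian subvarieties of hyperspherical varieties*, arXiv:2310.19770.
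- [Gi] V. Ginsburg, *Characteristic varieties and vanishing cycles*, Invent. Math. 84 (1986).
- [Ho] R. Hotta, *On Springer's representations*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).
- [Ka] M. Kashiwara, *Index theorem for constructible sheaves*, Astérisque 130 (1985), 193–209.
- [KaSc] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [Kn] F. Knop, *On the set of orbits for a Borel subgroup*, Comment. Math. Helv. 70 (1995).
- [KS] G. Kapon, G. Shtotland, *On representations of Weyl groups attached to spherical varieties*, arXiv:2607.24108.
- [Mac] R. MacPherson, *Chern classes for singular algebraic varieties*, Ann. of Math. 100 (1974).
- [Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton University Press, 1968.
- [MQYZ] J.-J. Ma, C. Qiu, Z. Yun, J. Zou, *Theta correspondence and Springer correspondence*, arXiv:2512.13020.
- [Sch] J. Schürmann, *A general intersection formula for Lagrangian cycles*, Compos. Math. 140 (2004); arXiv:math/0201300.
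- [Ta] T. Tanisaki, *Holonomic systems on a flag variety associated to Harish-Chandra modules and representations of a Weyl group*, Adv. Stud. Pure Math. 6 (1985), 139–154.
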